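\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\var}{\mathrm{var}\,}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\lb}{\bar\lambda}
\begin{document}

\title{Shape-Independent Fluctuation of the Hall Conductance\\
in the Random Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find in closed form the variance of the antisymmetric Hall
conductance of a planar mesoscopic metal with broken time-reversal
symmetry. If the boundary of a simply connected sample is divided among
three contacts, the variance is $[1/15-3\zeta(3)/\pi^4](e^2/h)^2$,
whatever the shape of the sample, the lengths of the contacts and the
Hall angle. For more contacts it is an explicit polylogarithmic function
of cross ratios. These results follow from a formula for the covariance
of the conductance matrix, valid to leading order in $1/\sigma_{xx}$ and
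to all orders in $\sigma_{xy}/\sigma_{xx}$. We also evaluate this formula
for samples with insulating edges in the limit of large Hall angle.
\end{abstract}
\maketitle

Electrons in a static random magnetic field serve as a model of the half
filled Landau level~\cite{hlr}. They also form the simplest metal in
which the disorder itself breaks time-reversal ({\bf T}) symmetry. When
the field has zero average, so does the Hall conductance, but an
individual coherent sample still has a Hall response, of the same origin
as the universal conductance fluctuations~\cite{ucf}. Building on the
work of Ma and Lee~\cite{malee}, Chaltikian, Pryadko and
Zhang~\cite{cpz} showed that the antisymmetric part of this response has
a variance of order $(e^2/h)^2$. They applied the St\v{r}eda formula to a
box with model boundary conditions and obtained a geometry-dependent
coefficient, about $0.16$ for a square.

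An experiment measures the conductance matrix $G_{ij}$, which relates
the currents $I_i=\sum_jG_{ij}V_j$ entering through the contacts to their
voltages~\cite{buttiker}. Its correlations have been studied at
negligible Hall angle, mainly for devices built of narrow
wires~\cite{kld,tm}. A finite ratio $\gamma=\sigma_{xy}/\sigma_{xx}$
tilts the boundary condition for diffusion at an insulating
wall~\cite{tilt}. Xiong, Read and Stone~\cite{xrs} computed the
two-probe variance with this effect to order $\gamma^2$. They found that
in two dimensions it depends on the Hall angle as well as on the shape.
One might expect the same of every Hall fluctuation.

In this paper we show that there is a directly measurable Hall
conductance whose variance depends on neither. We use units of $e^2/h$
and count one spin species. Divide the boundary of a simply connected
sample among three contacts, numbered counterclockwise and separated by
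short gaps. Then $\tilde\sigma_3=G_{12}-G_{21}$ has the average
$\sigma_{xy}$, and
\begin{equation}\label{three}
 \var\tilde\sigma_3=\frac1{15}-\frac{3\zeta(3)}{\pi^4}\approx0.02965 .
\end{equation}
With four contacts, $\tilde\sigma_4=(G_{12}-G_{21}+G_{34}-G_{43})/2$ also
has the average $\sigma_{xy}$. Map the sample conformally on the upper
half plane, let $x_j$ be the gap preceding contact $j$, and put
$x_{ij}=x_i-x_j$ and $s=x_{12}x_{34}/(x_{13}x_{24})$. At any Hall angle,
\begin{gather}
 \var\tilde\sigma_4=\frac{\Lambda(s)+\Lambda(1-s)}{2\pi^4}-\frac1{90},
 \label{four}\\
 \Lambda(s)=8\Li_4(s)-(5\ln s+3)\Li_3(s)+(\ln^2s+3\ln s)\Li_2(s)
 +\ln^2s\,\ln(1-s).\nonumber
\end{gather}
A square with a contact on each side has $s=1/2$ and
$\var\tilde\sigma_4\approx0.02098$. The result for any number of contacts
is Eq.~(\ref{anti}) below. To our knowledge none of these expressions has
been obtained before.

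One point of definition should be made first. We deal with open samples.
The Kubo Hall conductance of an isolated sample is a different quantity,
whose distribution can have a power-law tail and no
variance~\cite{rimon}. For two sets of numbers $u_i$, $v_j$ attached to
the contacts we write
\[
 G[u,v]=\sum_{ij}u_iG_{ij}v_j,\qquad
 G^a[u,v]=\tfrac12\left(G[u,v]-G[v,u]\right).
\]
The antisymmetric part $G^a$ vanishes in every {\bf T}-symmetric sample.
By current conservation it also vanishes in every two-terminal device.

The relevant lengths are the transport mean free path $l_{tr}$, the sample
size $L$ and the width $\epsilon$ of the gaps. We assume
$l_{tr}\ll\epsilon$, ideal contacts, $\sigma_{xx}\gg1$, and $L$ much
smaller than the dephasing and localization lengths. The ratio $\gamma$,
produced by a uniform part of the field, is arbitrary. In this regime the
random magnetic field problem is described by the unitary
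$\sigma$-model~\cite{amw} with the topological term~\cite{pruisken}. We
take this model as given and keep the leading order in $1/\sigma_{xx}$,
as in the usual theory of conductance fluctuations. We do not claim a
theorem for a microscopic Hamiltonian.

We begin with an arbitrary arrangement of contacts and walls. Write
$Q=U\,\mathrm{diag}(1,-1)\,U^{-1}$, and let $e_\mu$ and $-\bar e_\mu$ be
the upper and lower off-diagonal blocks of $U^{-1}\partial_\mu U$. With
$\sigma_{\mu\nu}=\sigma_{xx}\delta_{\mu\nu}+\sigma_{xy}\epsilon_{\mu\nu}$,
the action is
\begin{equation}\label{action}
 S=\frac18\int\Tr\!\left[\sigma_{xx}(\nabla Q)^2
 +\sigma_{xy}\epsilon_{\mu\nu}Q\partial_\mu Q\partial_\nu Q\right]
 =\int\sigma_{\mu\nu}\,\mathrm{tr}\,e_\mu\bar e_\nu .
\end{equation}
Conductances are generated in the standard way, by rotating the value to
which $Q$ is pinned in each contact~\cite{xrs,rejaei}. In contact $j$ we
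rotate the first replica by $U_0(u_j,v_j)$ and the second by
$U_0(u'_j,v'_j)$, where
\[
 U_0(u,v)=(1+uv)^{-1/2}\begin{pmatrix}1&u\\-v&1\end{pmatrix}.
\]
Before averaging, the first rotation multiplies the partition function $Z$
by $1-G[u,v]+\dots$, and the second acts likewise. The covariance of
$G[u,v]$ and $G[u',v']$ is therefore the term of $\ln Z$ that is linear
in each of $u,v,u',v'$.

The saddle point is diagonal in replicas. To the order required it is
given by $U_0$, with $u,v,u',v'$ continued into the sample as harmonic
functions. On a wall with normal ${\bf n}$, the potentials $v,v'$ obey
$n_\mu\sigma_{\mu\nu}\partial_\nu v=0$, while $u,u'$ obey the same
condition with $\gamma\to-\gamma$. The saddle-point action gives Ohm's law,
\begin{equation}\label{mean}
 \langle G[u,v]\rangle=\int\sigma_{\mu\nu}\partial_\mu u\,\partial_\nu v .
\end{equation}
It does not mix the replicas, so the covariance first arises at one loop.

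Multiply the saddle-point $U$ from the right by
$\exp\left(\begin{smallmatrix}0&w\\-\bar w&0\end{smallmatrix}\right)$.
The measure of $w$ does not depend on the sources. To second order in $w$,
\[
 e=e_0+\nabla w+\hat{\bf A}w+w\hat{\bf A}+w\bar e_0w
   -\tfrac12(e_0\bar ww+w\bar we_0),
\]
and $\bar e$ follows by exchanging barred and unbarred quantities and
reversing the sign of $\hat{\bf A}$. Here
$e_0=\mathrm{diag}(\nabla u,\nabla u')$,
$\bar e_0=\mathrm{diag}(\nabla v,\nabla v')$,
$\hat{\bf A}=\mathrm{diag}({\bf A},{\bf A}')$ and
${\bf A}=(u\nabla v-v\nabla u)/2$. Only $\xi=w_{12}$, $\eta=w_{21}$ and
their conjugates feel both replicas. Their action is
\begin{align}
 S_2={}&\int\sigma_{\mu\nu}\left[D_\mu\xi D_\nu\bar\xi
 -(\partial_\mu u\,\partial_\nu v+\partial_\mu u'\partial_\nu v')
 \xi\bar\xi\right]+(\xi\to\eta)\nonumber\\
 &+2\sigma_{xx}\int\left[\nabla v\cdot\nabla v'\,\xi\eta
 +\nabla u\cdot\nabla u'\,\bar\xi\bar\eta\right],\label{quad}
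\end{align}
with $D\xi=(\nabla+{\bf A}+{\bf A}')\xi$ and
$D\bar\xi=(\nabla-{\bf A}-{\bf A}')\bar\xi$. Since
$\nabla\times{\bf A}=\nabla u\times\nabla v$, the $\sigma_{xy}$ part of
the first bracket is the total derivative
$\epsilon_{\mu\nu}\partial_\mu(\xi D_\nu\bar\xi)$. The Gaussian integral
then gives
\begin{gather}
 \cov(G[u,v],G[u',v'])=-2\left[\Tr\ln K\right]_{uvu'v'}
 +4\iint(\nabla u\cdot\nabla u')_{\bf r}\,\Pi^2({\bf r},{\bf r}')\,
 (\nabla v\cdot\nabla v')_{{\bf r}'},\label{general}\\
 K=-(\nabla-{\bf A}-{\bf A}')^2-\nabla u\cdot\nabla v
 -\nabla u'\cdot\nabla v'.\nonumber
\end{gather}
The subscript selects the term linear in each source. The operator $K$
acts on functions that vanish on the contacts and obey
$n_\mu\sigma_{\mu\nu}D_\nu\bar\xi=0$ on the walls. The Diffuson $\Pi$ is
$K^{-1}$ at zero sources. It obeys the wall condition of $v$ in ${\bf r}$
and that of $u$ in ${\bf r}'$. The divergent part of $\Tr\ln K$ is linear
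in the potential and does not mix the replicas. Thus (\ref{general}) is
finite, conformally invariant and exact in $\gamma$.

As a check, take a long narrow wire, where $v=(x+\gamma y)/L$ and
$u=(x-\gamma y)/L$. Its soft modes $\xi$ and $\bar\xi$ are functions of
$u$ and of $v$, respectively, and ${\bf A}$ is negligible. The stiffness
and all the vertices in (\ref{quad}) carry the same factor $1+\gamma^2$.
The variance is $(2+4)\sum_n(\pi n)^{-4}=1/15$ at every $\gamma$, in
agreement with Ref.~\cite{xrs}.

Now let the walls shrink to gaps, $\epsilon/L\to0$. Away from the gaps,
$u$, $v$ and $\Pi$ tend to solutions of the Dirichlet problem, which do
not involve $\gamma$. Each gap adds a term of order $\ln(L/\epsilon)$ to
the variance of $G_{ij}$, but it drops out of $G^a$. To see this, let
$\Delta u_a$ and $\Delta v_a$ be the jumps across gap $a$. At a distance
$r\ll L$ from it,
\[
 u=\mathrm{const}+\Delta u_a\,\phi_-+O\!\left(\frac{r+\epsilon}{L}\right),
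 \qquad
 v=\mathrm{const}+\Delta v_a\,\phi_++O\!\left(\frac{r+\epsilon}{L}\right),
\]
where $\phi_\pm$ are the potentials of the isolated two-terminal junction
at $\pm\gamma$. The constants change ${\bf A}$ by a pure gauge. When the
vertices of $u$ and $v$ both lie near the gap, the leading term of
(\ref{general}) is proportional to $\Delta u_a\Delta v_a$ and cancels on
antisymmetrization. In the coordinate $\ln r$ the neighborhood of the gap
is a strip with absorbing sides, along which $\Pi$ decays exponentially,
so widely separated vertices are suppressed. The region $r<r_0$ therefore
contributes a positive power of $r_0/L$, uniformly in $\epsilon<r_0$, and
the limit can be taken under the integrals. The same cancellation in
(\ref{mean}) leaves
$\langle G^a[u,v]\rangle=\sigma_{xy}\int\nabla u\times\nabla v$. The
integral is the area of the polygon with vertices $(u_j,v_j)$, which gives
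the averages quoted above.

We may thus work in the upper half plane with an absorbing boundary. There
$\Pi=(2\pi)^{-1}\ln\coth(\rho/2)$, where $\rho$ is the hyperbolic
distance. Since $\Pi$ is now symmetric, the cross term between the scalar
and vector potentials in $\Tr\ln K$ vanishes, and
\begin{equation}\label{split}
 -2\left[\Tr\ln K\right]_{uvu'v'}
 =2\iint(\nabla u\cdot\nabla v)\,\Pi^2\,(\nabla u'\cdot\nabla v')
 +2\iint(\nabla u\times\nabla v)\,\chi\,(\nabla u'\times\nabla v').
\end{equation}
The kernel $\chi$ is the diamagnetic response of the Diffuson: a weak real
field ${\cal B}=\nabla\times{\bf A}$ raises
$\Tr\ln[-(\nabla-i{\bf A})^2]$ by $\frac12\iint{\cal B}\chi{\cal B}$.
Second-order perturbation theory gives, at distinct points,
$\epsilon_{\mu\alpha}\epsilon_{\nu\beta}\partial_\alpha\partial'_\beta\chi
=2(\partial_\mu\Pi\,\partial'_\nu\Pi-\Pi\,\partial_\mu\partial'_\nu\Pi)$.
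The component along the geodesic reads
$\chi_\rho=2\sinh\rho\,(\Pi_\rho^2-\Pi\,\Pi_{\rho\rho})$, so that $\chi$
decays as $e^{-3\rho}$. If one formally inserts $u=u'=x/L_x$ and
$v=v'=y/L_y$, the $\chi$ term becomes precisely the general expression of
Ref.~\cite{cpz} for the variance of the St\v{r}eda part
$\sigma^{\rm II}_{xy}$. The last term of (\ref{general}) is the
counterpart of the two-Diffuson diagram for $\sigma^{\rm I}_{xy}$.

The potentials are explicit,
$u=\mathrm{const}-\pi^{-1}\sum_a\Delta u_a\arg(z-a)$, where $z=x+iy$ and
$a$ runs over the jump points on the real axis. Put
$\theta_{ab}=\arg(z-b)-\arg(z-a)$. Using $\sum_a\Delta u_a=0$ one finds
\[
 y^2\,\nabla u\cdot\nabla v
 =-\frac1{2\pi^2}\sum_{ab}\Delta u_a\Delta v_b\sin^2\theta_{ab},\qquad
 y^2\,\nabla u\times\nabla v
 =\frac1{4\pi^2}\sum_{ab}\Delta u_a\Delta v_b\sin2\theta_{ab}.
\]
With the invariant measure $d\mu=d^2z/y^2$, define
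\begin{equation}\label{Pdef}
 P_+(q)=\iint d\mu\,d\mu'\sin^2\theta_{ab}\,\Pi^2\sin^2\theta'_{cd},\qquad
 P_-(q)=\frac14\iint d\mu\,d\mu'\sin2\theta_{ab}\,\chi\,\sin2\theta'_{cd}.
\end{equation}
These depend only on $q=(c-b)(d-a)/[(d-b)(c-a)]$ and satisfy
$P_\pm(1/q)=\pm P_\pm(q)$ and $P_\pm(1)=0$. Equation (\ref{general}) becomes
\begin{equation}\label{full}
 \cov(G[u,v],G[u',v'])=\frac1{2\pi^4}\sum_{abcd}
 \Delta u_a\Delta v_b\Delta u'_c\Delta v'_d
 \left[P_+(q)+P_-(q)+2P_+\!\left(\frac q{q-1}\right)\right].
\end{equation}
Its antisymmetric part is
\begin{gather}
 \cov(G^a[u,v],G^a[u',v'])=\frac1{2\pi^4}\sum_{a\ne b}\sum_{c\ne d}
 \Delta u_a\Delta v_b\Delta u'_c\Delta v'_d\,F(q),\label{anti}\\
 F(q)=P_-(q)+P_+\!\left(\frac q{q-1}\right)-P_+(1-q)=-F(1/q).\nonumber
\end{gather}
Individual terms diverge when a primed and an unprimed jump coincide. We
displace the primed points slightly and take the limit of the sum. The
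estimate used for the gaps shows that the sum is continuous.

To compute $P_\pm$, set $(a,b,c,d)=(\infty,0,q,1)$ with $-1\le q<1$, and
use the strip coordinates $z=e^{X+i\theta}$. Then $\theta_{ab}=\theta$ and
$d\mu=dX\,d\theta/\sin^2\theta$. The first integration in (\ref{Pdef})
gives functions $\Psi_\pm(\theta)$, which we find from the modes
$e^{ikX}\sin n\theta$. For $P_+$,
\begin{equation}\label{psiplus}
 \Psi_+=\frac2\pi\sum_{n\ge1}\int\frac{dk}{2\pi}
 \frac{\sin^2n\theta}{(k^2+n^2)^2}
 =\frac1{2\pi}\sum_{n\ge1}\frac{\sin^2n\theta}{n^3}.
\end{equation}
For $P_-$, expand $\Tr\ln[-\partial_\theta^2+(k+A(\theta))^2]$ to second
order and integrate over $k$. For two such vector potentials this gives,
per unit length in $X$,
\[
 \iint{\cal B}\chi\tilde{\cal B}
 =\sum_{n,m\ge1}\frac{(n-m)^2}{2nm(n+m)}\,A_{nm}\tilde A_{nm}.
\]
The source $\frac12\sin2\theta\,d\mu$ corresponds to $A=\ln\sin\theta$.
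For $n>m$ its matrix elements are $-2m/(n^2-m^2)$ if $n-m$ is even, and
zero otherwise. Choose $\tilde A=\cos2j\theta$. The left side is then
$\int\Psi_-\partial_\theta\tilde A\,d\theta$, and the right side is
$-f_j/2$, with
\begin{equation}\label{fj}
 f_j=\sum_{k>j}\frac j{(j+k)k^2}-\sum_{k<j}\frac k{(j+k)j^2}
 =\sum_{k>j}\frac1{k^2}-\frac1j+\frac1{2j^2}
 =\sum_{k\ge j}\frac1{2k^2(k+1)^2}.
\end{equation}
Since $\Psi_-$ is odd about $\theta=\pi/2$, it follows that
$\Psi_-=(2\pi)^{-1}\sum_j(f_j/j)\sin2j\theta$.

The remaining integral over $X$ has an integrand rational in $e^X$. With
$\lambda=\ln|q|$ and the step function $\Theta$,
\begin{gather*}
 \int\frac{dX}{\sin^2\theta}\left(e^{2i\theta_{cd}}-1\right)
 =2R\left[i\lambda+2\theta-\pi-\pi\Theta(q)\right],\\
 R=\frac{1-q}{\sin\theta\,(e^{i\theta}-qe^{-i\theta})}
 =\cot\theta-i-2i\sum_{n\ge1}q^ne^{-2in\theta}.
\end{gather*}
The term with $\Theta$ drops out by parity about $\theta=\pi/2$, leaving
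\[
 P_+=\int_0^\pi\!d\theta\,\Psi_+
 [\lambda\,\mathrm{Im}R-(2\theta-\pi)\mathrm{Re}R],\qquad
 P_-=\int_0^\pi\!d\theta\,\Psi_-
 [\lambda\,\mathrm{Re}R+(2\theta-\pi)\mathrm{Im}R].
\]
Let $H_n$ denote the harmonic numbers and $\zeta_k=\zeta(k)$. Fractions
with a vanishing denominator are omitted from all sums. We use
$\cot\theta=2\sum_n\sin2n\theta$,
$\int_0^\pi(2\theta-\pi)\sin2n\theta\,d\theta=-\pi/n$, and
$\sum_m1/[m(m^2-n^2)]=5/(4n^3)-H_n/n^2$. The result is
\begin{align}
 P_+&=\frac\lambda4\left[\Li_3(q)-\zeta_3\right]
 +\frac12\sum_{n\ge1}(1-q^n)\left(\frac1{n^4}-\frac{H_{n-1}}{n^3}\right),
 \label{Pplus}\\
 P_-&=\frac12\sum_{n\ge1}\left[\lambda(1-q^n)\frac{f_n}n
 +(1+q^n)\frac{f_n}{n^2}+q^n\frac{g_n}n\right],\qquad
 g_n=\sum_{j\ge1}f_j\left(\frac1{j-n}-\frac1{j+n}\right).\label{Pminus}
\end{align}

Three contacts require only the limit $q\to0$. Euler's sums give
$\sum H_{n-1}/n^3=\frac14\zeta_4$, $\sum f_n/n=\frac32\zeta_3-\zeta_2$ and
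$\sum f_n/n^2=\frac54\zeta_4-\zeta_3$. Hence
\begin{gather}
 P_+\to-\tfrac14\zeta_3\lambda+\tfrac38\zeta_4,\qquad
 P_-\to(\tfrac34\zeta_3-\tfrac12\zeta_2)\lambda
 +\tfrac58\zeta_4-\tfrac12\zeta_3,\label{small}\\
 F\to\kappa\lambda+F_0,\qquad \kappa=\tfrac12(\zeta_3-\zeta_2),\qquad
 F_0=\zeta_4-\tfrac12\zeta_3 .\nonumber
\end{gather}
For $u=(1,0,0)$ and $v=(0,1,0)$ we have $G^a=\tilde\sigma_3/2$. Both
$(ab)$ and $(cd)$ in (\ref{anti}) then run over the oriented sides
$(12),(23),(31)$ of a triangle. Displace the primed points by $\delta_j$.
The three pairs of equal sides give terms such as
$-\kappa\ln|\delta_1\delta_2/x_{12}^2|-F_0$. The six pairs of different
sides give terms such as $\kappa\ln|\delta_2x_{13}/(x_{12}x_{23})|+F_0$.
All the logarithms cancel and the sum is $3F_0$. Therefore
$\var\tilde\sigma_3=6F_0/\pi^4$, which is (\ref{three}).

For more contacts we sum the series. Let $\lb=\ln(1-q)$, and introduce the
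Nielsen polylogarithms $S_{1,k}=\int_0^q[-\ln(1-t)]^k\,dt/(k!\,t)$ and
$S_{2,2}=\int_0^qS_{1,2}\,dt/t$. Equation (\ref{Pplus}) gives
\begin{gather}
 P_+=\tfrac14\lambda(\Li_3-\zeta_3)+\tfrac12(S_{2,2}-\Li_4)
 +\tfrac38\zeta_4,\label{Pplusclosed}\\
 p(q)\equiv4qP_+'=2S_{1,2}-\Li_3+\lambda\Li_2-\zeta_3,\qquad
 qp'=\lb(\lb-\lambda).\label{p}
\end{gather}
The function $P_+$ is a bubble diagram in two-dimensional anti-de Sitter
space. Diagrams of this kind are known to involve polylogarithms of weight
four~\cite{ads}. To obtain $P_-$, sum $g_n$ by parts with the last form
of (\ref{fj}) and take partial fractions. With $\nu=n(n+1)$,
\begin{align*}
 g_{n+1}-g_n&=-\frac{f_1}\nu-\sum_{j\ge1}\frac1{2j^2(j+1)^2}
 \left(\frac1{j-n}+\frac1{j+n+1}\right)\\
 &=\frac{2-\zeta_2}\nu+\frac{H_{n-1}+H_{n+1}-1}{2\nu^2}-\frac{2n+1}{\nu^3}.
\end{align*}
The solution that vanishes at large $n$ is
\[
 g_n=\frac{\zeta_2+2H_{n-1}}n-\zeta_3+t_n+2\sum_{m<n}t_m,\qquad
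 t_m=\frac{H_{m-1}}{m^2}-\frac1{2m^3}.
\]
Now $2qP_-'=\sum_n[f_n/n+(g_n-\lambda f_n)q^n]$ and
$2\sum_nt_nq^n=p+\zeta_3-\lambda\Li_2$. These give
\begin{equation}\label{dPminus}
 qP_-'=\frac q2\,p'+\frac{1+q}{4(1-q)}\,p+\zeta_3
 -\frac{\zeta_2}2\left(1+\lb+\frac{q\lambda}{1-q}\right).
\end{equation}
Integrating, with the constant fixed by (\ref{small}), we obtain
\begin{equation}\label{Pminusclosed}
 P_-=P_++\tfrac12(1-\lb)p+S_{2,2}-\lambda S_{1,2}-3S_{1,3}
 +(\zeta_3-\tfrac12\zeta_2)\lambda
 +\zeta_2(\Li_2+\tfrac12\lambda\lb)+\tfrac14\zeta_4 .
\end{equation}
This expression vanishes at $q=1$, as it must, although that condition was
not imposed. Equations (\ref{anti}), (\ref{Pplusclosed}) and
(\ref{Pminusclosed}) solve the problem for any number of contacts.

For $\tilde\sigma_4$ the pairs in (\ref{anti}) run over the four oriented
sides of a quadrilateral. Equal and adjacent sides are treated as before,
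while opposite sides have $q=s$ or $1-s$. Thus
\begin{equation}\label{fourF}
 \pi^4\,\var\tilde\sigma_4=2F_0+F(s)+F(1-s)-\kappa\ln[s(1-s)].
\end{equation}
Take $q=s$ in $\lambda$ and $\lb$, and let
$M(s)=8\Li_4-5\lambda\Li_3+\lambda^2\Li_2$. The identities
\begin{gather*}
 p\!\left(\tfrac s{s-1}\right)=p(s)-p(1-s)+\lambda\lb(\lambda-\lb),\qquad
 p\!\left(\tfrac s{s-1}\right)-p(1-s)=sM'(s)-\zeta_3,\\
 p(s)+p(1-s)=2\zeta_3-sM'(s)-(1-s)M'(1-s)
\end{gather*}
hold at $s=0$, and their derivatives follow from (\ref{p}). With the first
two, (\ref{dPminus}) integrates to
\[
 F(s)+F(1-s)=\tfrac12\left[p(s)+p(1-s)+M(s)+M(1-s)\right]
 +\kappa(\lambda+\lb)-3\zeta_4,
\]
the constant being fixed at $s\to0$. The third identity turns
(\ref{fourF}) into (\ref{four}), with $\Lambda=M-sM'$. As $s\to0$ the
sample pinches into two independent three-terminal pieces, and
(\ref{four}) correctly tends to one half of (\ref{three}).

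The same functions solve a second limit, $|\gamma|\to\infty$ with walls of
any length. The wall condition then makes $v$ constant along a wall. The
wall takes the potential of one neighboring contact, and $v$ jumps at its
other end~\cite{rg,xrs}. The potential $u$ jumps at the opposite end, and
$\Pi$ vanishes on the whole boundary. The limit is nonuniform only at the
ends of the walls. There, in the half plane, one potential behaves as
$r^\alpha$ and the other as $r^{1-\alpha}$, with
$\alpha=\pi^{-1}\arctan(1/|\gamma|)\to0$. In (\ref{general}) a singular
gradient always comes with a gradient of the second kind, or with $\Pi^2$
in the argument in which $\Pi\sim r^{1-\alpha}$. The region $r<r_0$
therefore contributes a positive power of $r_0$, uniformly in $\gamma$.
Equation (\ref{full}) thus holds for every element of $G_{ij}$, with $a,c$
and $b,d$ at opposite ends of the walls. For the two-probe square of
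Ref.~\cite{xrs}, $u$ and $v$ jump at the ends of the two different
diagonals, and the sum gives
\[
 \var G=\pi^{-4}\left[4P_+(-1)+2P_+(\tfrac12)+2P_-(\tfrac12)
 +\tfrac12\zeta_4-\zeta_3+(2\zeta_3-\zeta_2)\ln2\right]\approx0.0434 .
\]
This is below the value $0.0928$ at $\gamma=0$. The growth at small
$\gamma$ reported in Ref.~\cite{xrs} therefore cannot persist in a square.
We have not evaluated (\ref{general}) in closed form when both the walls
and $\gamma$ are finite, nor rederived the $\gamma^2$ coefficient of that
work.

The result (\ref{three}) has a simple explanation. As in van der Pauw's
method~\cite{vdp}, conformal invariance removes the shape, and three
boundary points have no conformal invariant. The Hall angle can act only
at the gaps. Each gap, seen from close by, is a two-terminal device and
has no antisymmetric response. No parameter is left. By (\ref{small}), the
two-Diffuson term supplies $1/40$ of the constant, and the St\v{r}eda term
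supplies $1/24-3\zeta(3)/\pi^4$, about $16\%$ of the total. The value
differs from the $0.16$ of Ref.~\cite{cpz} because that number refers to
a box average rather than to currents measured at contacts.

To test (\ref{three}), one should surround a coherent sample by three
contacts, bias contact 2 with the others grounded, and record the current
in contact 1. Exchanging the roles of 1 and 2 and subtracting gives
$\tilde\sigma_3$. As the gate voltage is swept, its RMS fluctuation should
be $0.172\,e^2/h$, or twice this value if spin is degenerate. Samples of
different shapes, with or without a uniform field, should give the same
number.

Finally, the derivation uses nothing about the random magnetic field
beyond the action (\ref{action}). It applies to any planar diffusive metal
in the unitary class, for instance to scalar disorder in a uniform field
strong enough to suppress the Cooperon. Equation (\ref{three}) also
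survives a uniform anisotropy of the conductivity, since a linear change
of coordinates converts anisotropy into a change of shape.

\end{document}
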